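\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
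\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vtheta}{\boldsymbol{\theta}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mU}{\mathbb{U}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\sz}{\mathrm{Sym}_0(2)}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\Dloc}{D_{\mathrm{loc}}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\ts}{\mathrm{s}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Convex Integration with Six Velocities and a Short Proof of the Failure of the Local Maximal Dissipation Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
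\maketitle

\begin{abstract}
Markfelder proved that the local maximal dissipation criterion can reject the self-similar solution of a Riemann problem for the two-dimensional barotropic Euler equations with pressure $p(\rho)=\rho^2$. We give a short, self-contained proof which works for $p(\rho)=\rho^\gamma$ with any $\gamma\geq 1$. The competing solution oscillates in a single wedge, and only one interface has to be checked.

No convex integration theorem is quoted. We fix six velocities on a circle and iterate on their volume fractions, which requires neither the computation of a hull nor a Baire argument. Moving the center of the circle produces any prescribed energy flux. This also leads to a second counterexample, with two shocks and no shear.
\end{abstract}

\noindent\textbf{Keywords:} Barotropic Euler Equations, Riemann Problem, Local Maximal Dissipation, Convex Integration

\medskip

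\noindent\textbf{MSC (2020) codes:} 35Q31 (primary), 35A02, 35L65, 76N10 (secondary)

\tableofcontents

\section{Introduction}

\subsection{The Euler System and Maximal Dissipation}

We study the barotropic Euler system
\begin{equation} \label{eq:euler}
	\partial_t \rho + \Div(\rho\vu) = 0, \qquad
	\partial_t (\rho\vu) + \Div(\rho\vu\otimes\vu) + \nabla p(\rho) = \vzero
\end{equation}
for a density $\rho>0$ and a velocity $\vu\in\R^2$, which depend on $t\geq 0$ and $\vx=(x,y)\in\R^2$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma\geq 1$. At $t=0$ we prescribe \emph{Riemann data}, i.e.
\begin{equation} \label{eq:riemann}
	(\rho_0,\vu_0)(\vx) = (\rho_\pm,\vu_\pm) \qquad \text{for } \pm y>0,
\end{equation}
with constants $\rho_\pm>0$ and $\vu_\pm\in\R^2$. All densities constructed below are bounded away from zero, so it makes no difference whether one uses $\vu$ or the momentum $\vm=\rho\vu$.

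\subsubsection{Admissible Weak Solutions}

The energy density is
$$
	E(\rho,\vu) := \tfrac12\rho|\vu|^2 + P(\rho), \qquad P(\rho) := \rho\int_{\rho^\ast}^\rho \frac{p(r)}{r^2}\dd r ,
$$
with some $\rho^\ast>0$. By conservation of mass, adding a multiple of $\rho$ to $P$ affects none of the notions below. We collect the densities and fluxes of mass, momentum and energy in the $4\times 3$ matrix
$$
	\mA(\rho,\vu) := \begin{pmatrix}
		\rho & \rho\vu^\top \\
		\rho\vu & \rho\vu\otimes\vu + p(\rho)\id \\
		E(\rho,\vu) & \big(E(\rho,\vu)+p(\rho)\big)\vu^\top
	\end{pmatrix}.
$$

\begin{defn} \label{defn:adm}
	A pair $(\rho,\vu)\in L^\infty((0,\infty)\times\R^2;\R^+\times\R^2)$ is an \emph{admissible weak solution} of \eqref{eq:euler}, \eqref{eq:riemann} if for every $\psi\in\Cc(\R^3)$ the first three components of
	\begin{equation} \label{eq:weak}
		\int_0^\infty\!\!\int_{\R^2} \mA(\rho,\vu)\,\nabla_{t,\vx}\psi \dd\vx\dd t
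		+ \int_{\R^2} \begin{pmatrix} \rho_0 \\ \rho_0\vu_0 \\ E(\rho_0,\vu_0) \end{pmatrix} \psi(0,\cdot)\dd\vx
	\end{equation}
	vanish, and the fourth is non-negative whenever $\psi\geq 0$.
\end{defn}

The classical theory of the Riemann problem provides such a solution which depends only on $y/t$, as long as no vacuum forms; see e.g.\ \cite[Prop.~7.1.1]{MarBook}. It is made of shocks, rarefaction waves and a contact discontinuity, and is called the \emph{one-dimensional self-similar solution}.

\subsubsection{The Local Maximal Dissipation Criterion}

Admissible weak solutions are not unique, as was shown by \name{De~Lellis}--\name{Sz\'ekelyhidi} \cite{DS10} and, for Riemann data, by \name{Chiodaroli}--\name{De~Lellis}--\name{Kreml} \cite{CDK}. Following \name{Dafermos} \cite{Daf}, one may try to select the solution whose total energy decays fastest. \name{Chiodaroli}--\name{Kreml} \cite{CK} found that this can exclude the self-similar solution. The following local variant goes back to \name{Feireisl}, see \cite[Sect.~6]{BKM} and \cite[Sect.~1.1.3]{Mar}.

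\begin{defn} \label{defn:local}
	The \emph{energy dissipation measure} of an admissible weak solution $(\rho,\vu)$ is the non-positive distribution
	$$
		\Dloc[\rho,\vu] := \partial_t E(\rho,\vu) + \Div\Big[\big(E(\rho,\vu)+p(\rho)\big)\vu\Big] \qquad \text{on } (0,\infty)\times\R^2 .
	$$
	The solution satisfies the \emph{local maximal dissipation criterion} unless some admissible weak solution $(\widetilde\rho,\widetilde\vu)$ with the same initial data has
	$$
		\Dloc[\widetilde\rho,\widetilde\vu]\leq \Dloc[\rho,\vu] \qquad\text{and}\qquad \Dloc[\widetilde\rho,\widetilde\vu]\neq \Dloc[\rho,\vu].
	$$
\end{defn}

Our purpose is to give a simple proof of the next theorem. The case $\gamma=2$ is the main result of \name{Markfelder} \cite{Mar}.

\begin{thm} \label{thm:main}
	For every $\gamma\geq 1$ there are Riemann data whose one-dimensional self-similar solution violates the local maximal dissipation criterion.
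\end{thm}

The proof in \cite{Mar} makes the energy and its flux unknowns of a differential inclusion, as \name{Gebhard}--\name{Kolumb\'an} \cite{GK} had done for incompressible flow. It develops a general Baire category framework, finds an open subset of a convex hull in $\R^7$, and then uses a subsolution with three wedges and coefficients in $\mathbb{Q}(\sqrt5,\sqrt{1141})$.

Recent work on contact discontinuities offers a second route. After the incompressible result of \name{Sz\'ekelyhidi} \cite{Sze11}, non-uniqueness for such data was proved by \name{Krupa}--\name{Sz\'ekelyhidi} \cite{KS} for a specially designed pressure, and by \name{Horimoto} \cite{Hor} whenever $p'>0$. In a study of entropy and action rates, \name{Gimperlein} \cite{Gim} points out that the contact discontinuity dissipates no energy, whereas the construction of \cite{Hor} yields solutions that do. Thm.~\ref{thm:main} follows from these two facts. Thus neither the range of $\gamma$ nor the idea of competing against a solution without dissipation is new here. However, \cite{Hor} again uses three wedges, and it relies on the convex integration theory of \cite{Mar}.

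\subsection{The Approach of This Paper}

\subsubsection{Finitely Many Velocities on a Circle}

We fix the possible values of the velocity in advance and take their volume fractions $\theta_i$ as unknowns. The only inequality to be preserved is then $\theta_i>0$. A wave of amplitude $\theta_i\theta_j$ which exchanges the $i$-th and $j$-th velocity preserves it, and a sequence of such waves drives all products $\theta_i\theta_j$ with $i\neq j$ to zero. No laminates, coverings by small cubes or category arguments are needed. The energy requires no separate treatment either, because $|\vu|^2$ is an affine function of $\vu$ on any circle.

The waves, which join two velocities of equal length and come from a third order potential, are those of \name{De~Lellis}--\name{Sz\'ekelyhidi} \cite{DS09,DS10}. The iteration is modelled on the well-known scalar example in which $|u|=1$ is reached by oscillations of amplitude proportional to $1-u^2$, see \cite{SzeNotes}. For circles centered at the origin, the resulting Thm.~\ref{thm:euler} is a finite-valued version of \cite[Lemma~3.7]{CDK}. Other centers give the freedom in the energy flux which was obtained in \cite{Mar}.

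\subsubsection{A Single Wedge}

We take two streams which slide past each other quickly and move apart slowly. Their self-similar solution has no shock and so conserves energy. Because the streams move apart, one wedge of lower density fits between them without any further waves. Fluid entering this wedge loses kinetic energy, and for strong shear this loss dominates the energy balance.

\subsection{Outline of This Paper}

Sect.~\ref{sec:ci} contains the iteration, and Sect.~\ref{sec:euler} applies it to the Euler equations. Thm.~\ref{thm:main} is proved in Sect.~\ref{subsec:proof}. The example with shocks in Sect.~\ref{subsec:shocks} is a complement and is not needed for the proof.

\section{Convex Integration with Finitely Many Velocities} \label{sec:ci}

\subsection{Preliminaries}

Let $\va_1,\dots,\va_N$ be $N\geq5$ distinct points on a circle in $\R^2$, and let $\ve_1,\dots,\ve_N$ be the standard basis of $\R^N$. For $\vw:\R^3\to\R^N$ we consider the linear system
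\begin{equation} \label{eq:lin}
	\sum_{i=1}^N f(\va_i)\,(\partial_t + \va_i\cdot\nabla)w_i = 0 \qquad \text{for all affine } f:\R^2\to\R .
\end{equation}
In this subsection the circle is centered at the origin. Let $\sz$ be the space of symmetric trace-free $2\times2$ matrices, put $H:=\{\vw\in\R^N \,|\, \sum_i w_i=0\}$, and define
$$
	T:H\to\R^2\times\sz, \qquad T\vw := \sum_{i=1}^N w_i\,(\va_i,\va_i\otimes\va_i).
$$
The second component is trace-free since all $|\va_i|$ are equal. An $H$-valued function $\vw$ solves \eqref{eq:lin} if and only if $(\vv,\mU)=T\vw$ solves
\begin{equation} \label{eq:lin2}
	\Div\vv = 0, \qquad \partial_t\vv + \Div\mU = \vzero .
\end{equation}

\begin{lemma} \label{lemma:onto}
	The map $T$ has a linear right inverse $S$.
\end{lemma}

\begin{proof}
The target has dimension four, so it suffices to show that $T$ is injective on the four-dimensional space of those $\vw\in H$ with $w_i=0$ for $i>5$. If $T\vw=\vzero$ for such a $\vw$, then $\sum_{i=1}^5 w_i\,q(\va_i)=0$ for every polynomial $q$ of degree at most two. Any four of the five points lie on a union of two lines which misses the fifth. Taking for $q$ the product of the equations of these lines, we see that the coefficient of the fifth point vanishes. Hence $\vw=\vzero$.
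\end{proof}

\begin{lemma} \label{lemma:wave}
	Let $i\neq j$ and $g\in\Cc(\R^3)$. There are a non-zero linear function $\ell:\R^3\to\R$ and smooth solutions $\widetilde\vw^k:\R^3\to H$ of \eqref{eq:lin}, $k\in\N$, supported in $\supp g$, such that
	$$
		\widetilde\vw^k - g\sin(k\ell)\,(\ve_i-\ve_j) \to \vzero \qquad \text{uniformly as } k\to\infty .
	$$
\end{lemma}

\begin{proof}
For a smooth function $\phi$ on $\R^3$ set $\vb:=\nabla^\perp\phi=(-\partial_y\phi,\partial_x\phi)$ and
$$
	\opL[\phi] := \Big(\Delta\vb,\ -\partial_t\big(\nabla\vb+(\nabla\vb)^\top\big)\Big),
$$
where $\nabla$ and $\Delta$ act in $\vx$. As $\Div\vb=0$, this field has values in $\R^2\times\sz$ and solves \eqref{eq:lin2}.

Since $|\va_i|=|\va_j|$, we can write $\va_i=\sigma\veta+s\veta^\perp$ and $\va_j=\sigma\veta-s\veta^\perp$ with a unit vector $\veta$ and $\sigma,s\in\R$. Then
$$
	T(\ve_i-\ve_j) = 2s\,\Big(\veta^\perp,\ \sigma\big(\veta\otimes\veta^\perp+\veta^\perp\otimes\veta\big)\Big).
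$$
With $\ell(t,\vx):=\veta\cdot\vx-\sigma t$, the product rule gives
$$
	\opL\big[2s\,k^{-3}g\cos(k\ell)\big] = g\sin(k\ell)\,T(\ve_i-\ve_j) + \vz^k .
$$
Here $\vz^k$ collects the terms in which a derivative falls on $g$, so it is uniformly $O(1/k)$. Take $\widetilde\vw^k := g\sin(k\ell)(\ve_i-\ve_j)+S\vz^k$.
\end{proof}

\subsection{The Convex Integration Theorem}

\begin{thm} \label{thm:ci}
	Let $\va_1,\dots,\va_N$ be $N\geq 5$ distinct points on any circle, let $\vtau\in\R^N$ have positive entries with sum $1$, and let $\Gamma\subseteq\R^3$ be open. Then there is a measurable map $\vtheta:\Gamma\to\{\ve_1,\dots,\ve_N\}$ such that $\vw:=(\vtheta-\vtau)1_\Gamma$ solves \eqref{eq:lin} in the sense of distributions on all of $\R^3$.
\end{thm}

\begin{proof}
If $\vw$ solves \eqref{eq:lin}, then $\vw(t,\vx-t\vc)$ solves \eqref{eq:lin} for the velocities $\va_i+\vc$. So we may assume that the circle is centered at the origin. We may also assume that $\Gamma$ is bounded: otherwise intersect it with the open cubes of the unit grid and add up the resulting functions $\vw$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Gamma)$.

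\textbf{Step 1: Iteration.} Choose $\chi_n\in\Cc(\Gamma;[0,1])$ with $\chi_n\to1$ pointwise in $\Gamma$. Choose also a sequence $(i_n,j_n)_{n\geq0}$ of pairs of distinct indices in which each such pair occurs infinitely often. Starting from $\vtheta^0:=\vtau$, we construct smooth maps $\vtheta^n:\R^3\to\R^N$ whose entries are positive with sum $1$.

Given $\vtheta^n$, apply Lemma~\ref{lemma:wave} with $(i,j)=(i_n,j_n)$ and the amplitude
$$
	g_n := \chi_n\,\theta^n_i\,\theta^n_j .
$$
Set $\vtheta^{n+1}:=\vtheta^n+\vw^n$, where $\vw^n:=\widetilde\vw^k$ and $k$ is so large that
\begin{enumerate}
	\item all entries of $\vtheta^{n+1}$ are positive,
	\item $|\langle\vw^n,\vtheta^m\rangle|\leq2^{-n}$ for $m=0,\dots,n$,
	\item $\|\vw^n\|\geq\frac12\|g_n\|$.
\end{enumerate}
To see that (a) can be achieved, note that $\theta^n_i-g_n\geq\theta^n_i(1-\theta^n_j)>0$, and likewise $\theta^n_j-g_n>0$. On the compact set $\supp g_n$, these two functions and the other entries of $\vtheta^n$ have a positive lower bound, which exceeds the error in Lemma~\ref{lemma:wave} for large $k$. Properties (b) and (c) hold for large $k$ because the Riemann--Lebesgue lemma gives $\widetilde\vw^k\rightharpoonup\vzero$ in $L^2$ and $\|\widetilde\vw^k\|\to\|g_n\|$. The entries of $\vtheta^{n+1}$ have sum $1$ since $\vw^n$ is $H$-valued.

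\textbf{Step 2: Convergence.} For $n>m$, property (b) yields
\begin{equation} \label{eq:cauchy}
	0\leq\|\vtheta^n-\vtheta^m\|^2
	= \|\vtheta^n\|^2-\|\vtheta^m\|^2-2\sum_{l=m}^{n-1}\langle\vw^l,\vtheta^m\rangle
	\leq \|\vtheta^n\|^2-\|\vtheta^m\|^2+2^{2-m}.
\end{equation}
Hence $\limsup_m\|\vtheta^m\|\leq\liminf_n\|\vtheta^n\|$, and the bounded sequence $\|\vtheta^n\|$ converges. By \eqref{eq:cauchy} again, $\vtheta^n$ converges in $L^2(\Gamma)$ to some $\vtheta$, whose entries are non-negative with sum $1$. Each $\vtheta^n-\vtau$ is supported in $\Gamma$ and solves \eqref{eq:lin} on $\R^3$. Therefore $(\vtheta-\vtau)1_\Gamma$ solves \eqref{eq:lin} on $\R^3$ as well.

Finally, (c) gives $\|g_n\|\leq2\|\vtheta^{n+1}-\vtheta^n\|\to0$. Along the subsequence on which $(i_n,j_n)$ equals a given pair $(i,j)$, we have $g_n\to\theta_i\theta_j$ in $L^2(\Gamma)$. So $\theta_i\theta_j=0$ a.e.\ for all $i\neq j$, which means that $\vtheta\in\{\ve_1,\dots,\ve_N\}$ a.e.
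\end{proof}

\section{Application to the Euler Equations with Energy Balance} \label{sec:euler}

\begin{defn} \label{defn:relaxed}
	Let $\rho>0$ and $\ov\vu,\vF\in\R^2$, and let $R$ be a symmetric positive definite $2\times2$ matrix. The \emph{relaxed state} with parameters $(\rho,\ov\vu,R,\vF)$ is the matrix
	$$
		\ov\mA := \begin{pmatrix}
			\rho & \rho\ov\vu^\top \\
			\rho\ov\vu & \rho(\ov\vu\otimes\ov\vu+R)+p(\rho)\id \\
			\ov E & \vF^\top
		\end{pmatrix},
		\qquad \text{where } \ov E := E(\rho,\ov\vu)+\tfrac12\rho\,\tr R .
	$$
\end{defn}

\begin{lemma} \label{lemma:six}
	Every relaxed state can be written as $\ov\mA=\sum_{i=1}^6\tau_i\,\mA(\rho,\va_i)$, with six distinct points $\va_i$ on a circle and positive weights $\tau_i$ of sum $1$.
\end{lemma}

\begin{proof}
Three unit vectors $\vb_k$ at mutual angles $2\pi/3$ satisfy $\id=\frac23\sum_k\vb_k\otimes\vb_k$. Multiplying by $R^{1/2}$ from both sides and normalizing, we obtain
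$$
	R=(\tr R)\sum_{k=1}^3\alpha_k\,\vn_k\otimes\vn_k
$$
with pairwise non-parallel unit vectors $\vn_k$ and $\alpha_k>0$. Taking the trace shows $\sum_k\alpha_k=1$.

Define $\vc\in\R^2$ by $\vF=(\ov E+p(\rho))\ov\vu+\rho R\vc$, and consider the circle $|\va-\vc|^2=|\ov\vu-\vc|^2+\tr R$. The point $\ov\vu+s\vn_k$ lies on it if and only if
$$
	s^2+2s\,\vn_k\cdot(\ov\vu-\vc)=\tr R .
$$
This equation has one positive and one negative root. Split the weight $\alpha_k$ between the two corresponding points so that $s$ has mean zero. By the equation, $s^2$ then has mean $\tr R$. Altogether we get six distinct weighted points with mean $\ov\vu$ and covariance matrix $R$. This proves the claim for all entries except the energy flux. On the circle we have
\begin{equation} \label{eq:affine}
	E(\rho,\va)=\ov E+\rho\,\vc\cdot(\va-\ov\vu),
\end{equation}
and hence $\sum_i\tau_i\big(E(\rho,\va_i)+p(\rho)\big)\va_i=(\ov E+p(\rho))\ov\vu+\rho R\vc=\vF$.
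\end{proof}

For Thm.~\ref{thm:main} only the case $\ov\vu=\vF=\vzero$ is used. There $\vc=\vzero$, and the six velocities are simply $\pm\sqrt{\tr R}\;\vn_k$, with weights $\alpha_k/2$.

\begin{thm} \label{thm:euler}
	Let $\ov\mA$ be a relaxed state with density $\rho$, and let $\Gamma\subseteq\R^3$ be open. There is a measurable $\vu:\Gamma\to\R^2$ with at most six values such that
	$$
		\iint_\Gamma\big(\mA(\rho,\vu)-\ov\mA\big)\nabla_{t,\vx}\psi\dd\vx\dd t=\vzero \qquad\text{for all }\psi\in\Cc(\R^3).
	$$
\end{thm}

\begin{proof}
Apply Thm.~\ref{thm:ci} to the points and weights of Lemma~\ref{lemma:six}, and set $\vu:=\va_i$ where $\vtheta=\ve_i$. Then
$$
	\big(\mA(\rho,\vu)-\ov\mA\big)1_\Gamma=\sum_{i=1}^6w_i\,\mA(\rho,\va_i).
$$
The term $p(\rho)\id$ drops out of this sum because $\sum_iw_i=0$. So each row has the form $\sum_iw_if(\va_i)\,(1,\va_i^\top)$, where $f(\va)$ is $\rho$, a component of $\rho\va$, or $E(\rho,\va)+p(\rho)$. By \eqref{eq:affine}, each of these functions agrees on the circle with an affine one. Thus \eqref{eq:lin} says that every row is divergence-free on $\R^3$.
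\end{proof}

\section{Application to Riemann Data} \label{sec:riemann}

\subsection{Fan Subsolutions} \label{subsec:fan}

We use the fan ansatz of \cite{CDK}, with a free energy flux as in \cite{Mar}. For $\mu\in\R$ and a $4\times3$ matrix $\mA$, let $\vJ_\mu(\mA):=\mA\,(-\mu,0,1)^\top$ be the flux through the plane $y=\mu t$. For a relaxed state this is
\begin{equation} \label{eq:J}
	\vJ_\mu(\ov\mA)=\big(\,j,\ \ j\,\ov u_1+\rho R_{12},\ \ j\,\ov u_2+\rho R_{22}+p(\rho),\ \ F_2-\mu\ov E\,\big),
	\qquad j:=\rho(\ov u_2-\mu).
\end{equation}
The same formula with $R=0$ and $\vF=(\ov E+p(\rho))\ov\vu$ gives $\vJ_\mu(\mA(\rho,\ov\vu))$. Let $\delta_\mu$ denote the measure
$$
	\delta_\mu(\psi):=\int_0^\infty\!\!\int_\R\psi(t,x,\mu t)\dd x\dd t .
$$

\begin{prop} \label{prop:fan}
	Let $\mu_0<\dots<\mu_n$, let $\mA_1,\dots,\mA_n$ be relaxed states, and put $\mA_0:=\mA(\rho_-,\vu_-)$ and $\mA_{n+1}:=\mA(\rho_+,\vu_+)$. Suppose that
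	\begin{equation} \label{eq:rh}
		\vJ_{\mu_i}(\mA_i)-\vJ_{\mu_i}(\mA_{i+1})=(0,0,0,d_i)\quad\text{with } d_i\geq0, \qquad i=0,\dots,n.
	\end{equation}
	Then \eqref{eq:euler}, \eqref{eq:riemann} has an admissible weak solution $(\rho,\vu)$ which takes finitely many values and satisfies $\Dloc[\rho,\vu]=-\sum_{i=0}^nd_i\,\delta_{\mu_i}$.
\end{prop}

\begin{proof}
Set $(\rho,\vu):=(\rho_-,\vu_-)$ for $y<\mu_0t$ and $(\rho,\vu):=(\rho_+,\vu_+)$ for $y>\mu_nt$. In the wedge $\Gamma_i:=\{t>0,\ \mu_{i-1}t<y<\mu_it\}$ take the density of $\mA_i$ and the velocity given by Thm.~\ref{thm:euler}. That theorem allows test functions which do not vanish on $\partial\Gamma_i$. Hence \eqref{eq:weak} is unchanged when $\mA(\rho,\vu)$ is replaced by $\mA_i$ in each $\Gamma_i$.

The matrix field is now constant in each of the $n+2$ regions, and we apply the divergence theorem in each of them. The boundary terms at $t=0$ cancel the second integral in \eqref{eq:weak}. By \eqref{eq:rh}, the terms on the interfaces add up to $\big(0,0,0,\sum_id_i\delta_{\mu_i}(\psi)\big)$.
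\end{proof}

\begin{rem} \label{rem:symmetry}
	Reversing the signs of $\ov\vu$, $\vF$ and $\mu$ reverses the first and last components of \eqref{eq:J} and keeps the other two. So if \eqref{eq:rh} holds at an interface, then it holds with the same $d_i$ at the mirror interface, where these signs are reversed and the two sides are interchanged.
\end{rem}

\subsection{Proof of Thm.~\ref{thm:main}} \label{subsec:proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Put $\ep:=(2^{\gamma+1}+8)^{-1/2}<\frac12$ and take the data
$$
	\rho_\pm=2,\qquad\vu_\pm=\pm\big(\ep^{-1},\ep\big).
$$

\textbf{Step 1: The self-similar solution conserves energy.} Define
$$
	W(\rho):=\ep-\int_\rho^2\frac{\sqrt{p'(r)}}{r}\dd r,\qquad\lambda(\rho):=W(\rho)+\sqrt{p'(\rho)} .
$$
Since $W(1)\leq\ep-\log2<0<W(2)$, the function $W$ has a zero $\rho_M\in(1,2)$. Moreover $\lambda(\rho_M)>0$ and $\lambda'>0$. For $y>0$ the self-similar solution is the rarefaction wave
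$$
	\rho_\ts=\begin{cases}
		\rho_M & \text{if } y/t\leq\lambda(\rho_M),\\
		\lambda^{-1}(y/t) & \text{if } \lambda(\rho_M)\leq y/t\leq\lambda(2),\\
		2 & \text{if } y/t\geq\lambda(2),
	\end{cases}
	\qquad\quad \vu_\ts=\big(\ep^{-1},W(\rho_\ts)\big).
$$
It extends to $y<0$ with $\rho_\ts$ even and $\vu_\ts$ odd in $y$. Away from the contact discontinuity $y=0$, this is a locally Lipschitz solution of \eqref{eq:euler} for $t>0$, so it conserves energy there. On both sides of $y=0$ the flux $\vJ_0$ equals $(0,0,p(\rho_M),0)$. Hence $\Dloc[\rho_\ts,\vu_\ts]=0$.

\textbf{Step 2: A solution which dissipates energy.} In the wedge $|y|<2\ep t$ we place the relaxed state $\ov\mA$ with
$$
	\rho=1,\qquad\ov\vu=\vF=\vzero,\qquad R=\begin{pmatrix}9&-2\\-2&2^\gamma-1-2\ep^2\end{pmatrix}.
$$
The matrix $R$ is positive definite because $R_{22}>\frac12$. Formula \eqref{eq:J} gives
\begin{align*}
	\vJ_{2\ep}(\ov\mA)&=\big(-2\ep,\ -2,\ 2^\gamma-2\ep^2,\ -\ep\,(2^\gamma+8-2\ep^2+2P(1))\big),\\
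	\vJ_{2\ep}\big(\mA(\rho_+,\vu_+)\big)&=\big(-2\ep,\ -2,\ 2^\gamma-2\ep^2,\ -\ep\,(\ep^{-2}+\ep^2+P(2)-2^\gamma)\big).
\end{align*}
By the choice of $\ep$, the difference of these vectors is $(0,0,0,d)$ with
$$
	d=\ep\big(3\ep^2+P(2)-2P(1)\big)=3\ep^3+2\ep\int_1^2\frac{p(r)}{r^2}\dd r>0 .
$$
The interface $y=-2\ep t$ is covered by Remark~\ref{rem:symmetry}. Prop.~\ref{prop:fan} now provides an admissible weak solution $(\rho,\vu)$ with the same data and
$$
	\Dloc[\rho,\vu]=-d\,(\delta_{-2\ep}+\delta_{2\ep}).
$$
This measure is non-positive and non-zero, whereas $\Dloc[\rho_\ts,\vu_\ts]=0$. So $(\rho_\ts,\vu_\ts)$ violates the criterion of Defn.~\ref{defn:local}.
\end{proof}

For $\gamma=2$ the data are $\rho_\pm=2$ and $\vu_\pm=\pm(4,\frac14)$, and $d=\frac{35}{64}$.

\begin{rem}
	As in \cite{Mar}, there are infinitely many competitors. If $\vu$ were independent of $x$, then the first row in Thm.~\ref{thm:euler} would give $u_2=0$ in the wedge $\Gamma$. The third row would then give $\partial_y(R_{22}1_\Gamma)=0$, which is false. So the translations in $x$ which fix $\vu$ form a proper closed subgroup of $\R$, and $(\rho,\vu)$ has infinitely many distinct translates.
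\end{rem}

\subsection{Data with Shocks} \label{subsec:shocks}

The method does not depend on shear. For two colliding streams, the solutions of \cite{CK} can dissipate more in total than the self-similar solution, but they do so on different planes. The free flux $\vF$ lets us move their dissipation onto the shock planes.

Let $\gamma=2$ and $P(\rho)=\rho^2$, and take $\rho_\pm=8$ and $\vu_\pm=(0,\mp21)$. Then
$$
	\vJ_3\big(\mA(64,\vzero)\big)=(-192,0,4096,-12288),\qquad
	\vJ_3\big(\mA(\rho_+,\vu_+)\big)=(-192,0,4096,-45216).
$$
So the self-similar solution consists of two shocks $y=\pm3t$ which enclose the state $(64,\vzero)$, and
$$
	\Dloc[\rho_\ts,\vu_\ts]=-32928\,(\delta_{-3}+\delta_3).
$$
Now take the speeds $-4,-3,3,4$ and three relaxed states $\mA_1,\mA_2,\mA_3$ with the common parameters $\rho=50$, $\ov\vu=\vzero$ and $\rho R=\mathrm{diag}(36,1764)$, so that $\ov E=3400$. Let their energy fluxes be $(0,33444)$, $\vzero$ and $(0,-33444)$, respectively. Then
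$$
	\vJ_4(\mA_3)=(-200,0,4264,-47044)=\vJ_4\big(\mA(\rho_+,\vu_+)\big),
$$
while $\vJ_3(\mA_2)-\vJ_3(\mA_3)=(0,0,0,33444)$. By Remark~\ref{rem:symmetry} and Prop.~\ref{prop:fan} there is an admissible weak solution with
$$
	\Dloc[\rho,\vu]=-33444\,(\delta_{-3}+\delta_3).
$$
This proves the case $\gamma=2$ of Thm.~\ref{thm:main} a second time.

\begin{rem}
	Every admissible fan subsolution in the sense of \cite[Defn.~4.3]{Mar} satisfies the hypotheses of Prop.~\ref{prop:fan}. The variables used there are $\vm=\rho\ov\vu$ and $\mU+q\id=\rho(\ov\vu\otimes\ov\vu+R)+p(\rho)\id$, and the subsolution condition says that $R$ is positive definite. Hence Sects.~\ref{sec:ci} and \ref{sec:euler} also supply the convex integration needed for the single-shock example of \cite[Sect.~4.2]{Mar}.
\end{rem}

\end{document}
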